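\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\def\C{\mathbb C}
\def\E{\mathbb E}
\def\Q{\mathbb Q}
\def\bP{\mathbb P}
\def\Pf{\mathbb P^4}
\def\cC{\mathcal C}
\def\cI{\mathcal I}
\def\cJ{\mathcal J}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\V{\mathcal V}
\def\W{\mathcal W}
\def\fB{\mathfrak B}
\def\fL{\mathfrak L}
\def\fP{\mathfrak P}
\def\fT{\mathfrak T}
\def\M{\mathfrak M}
\def\X{\mathfrak X}
\def\ov#1{\overline{#1}}
\def\wt#1{\widetilde{#1}}
\def\wh#1{\widehat{#1}}
\def\blr#1{\big\langle{#1}\big\rangle}
\def\lra{\longrightarrow}
\def\ev{\textnormal{ev}}
\def\vir{\textnormal{vir}}
\def\bd{\mathbf d}
\def\De{\Delta}
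\def\La{\Lambda}
\def\ep{\epsilon}
\def\vph{\varphi}

\begin{document}

\title{A Short Proof of the Li--Zinger Formula\\ for a Quintic Threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of J.~Li and A.~Zinger that expresses the
genus-one GW-invariants of a quintic threefold through its genus-zero invariants
and an euler class on the main component of the space of genus-one maps to~$\Pf$.
The main step is to relax the equation $s(x)=0$ of the quintic to $s(x)=v$,
with $v$ ranging over a vector bundle.
The resulting moduli space is proper, and its virtual class is given by
the excess intersection formula.
The proof uses no gluing, rigidity, $p$-fields, or cosection localization.
It includes the fact that the euler class is well-defined.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Summary}

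Let $s$ be a quintic form in five variables that defines a smooth threefold
$Y\subset\Pf$, and let $\fL=\cO_{\Pf}(5)$.
For $d\ge1$, the Gromov--Witten invariant $N_g(d)$ is the degree of the virtual class
of the space $\ov\M_g(Y,d)$ of genus-$g$ degree-$d$ stable maps to~$Y$.
We write $\pi$ for the projection of any family of curves and $\ev$ for a universal map.
In genus zero, $\pi_*\ev^*\fL$ is a vector bundle of rank $5d+1$ on $\ov\M_0(\Pf,d)$, and
\begin{equation}\label{g0_e}
N_0(d)=\blr{e(\pi_*\ev^*\fL),[\ov\M_0(\Pf,d)]}.
\end{equation}
This is Kontsevich's formula; see~\cite{KKP} for a proof.

In genus one, the space $\ov\M_1(\Pf,d)$ has components of excess dimension, and
the dimension of $H^0(C;u^*\fL)$ depends on the map $u\colon C\to\Pf$.
Let $\M_1^0(\Pf,d)$ be the locus of maps with smooth domain and
$\ov\M_1^0(\Pf,d)$ its closure.
The following is the main theorem of~\cite{LZ1}.

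\begin{thm}[Li--Zinger]\label{main_thm}
For every $d\ge1$, the sheaf $\pi_*\ev^*\fL$ on $\ov\M_1^0(\Pf,d)$ has a well-defined
euler class, and
\begin{equation}\label{main_e}
N_1(d)=\frac1{12}N_0(d)+\blr{e(\pi_*\ev^*\fL),[\ov\M_1^0(\Pf,d)]}.
\end{equation}
\end{thm}

\noindent
The meaning of the first claim is recalled in Definition~\ref{euler_dfn}.

The proof runs as follows.
A map to $\Pf$ consists of a curve~$C$, a line bundle~$L$, and
a tuple $x$ of five sections of~$L$.
After one blowup of the stack of pairs $(C,L)$, the sheaf $\pi_*L^5$ becomes
a vector bundle~$V_5$ of rank~$5d$.
Over the exceptional divisor~$\De$, its fibers are hyperplanes in $H^0(C;L^5)$.
We place between the spaces of maps to~$Y$ and to~$\Pf$ the space
$$\X=\big\{(C,L,x)\colon s(x)\in V_5\big\}.$$
It parametrizes sections of the \emph{smooth} hypersurfaces $\{s=v\}$ with $v\in V_5$.
It therefore has a virtual class of dimension~$5d$, and $N_1(d)$ is
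the integral of $e(V_5)$ over this class.
The space~$\X$ is the union of two explicit pieces, the main component and a part over~$\De$.
They meet in dimension $5d-1$, so their intersection can be discarded.
What remains is a relative local complete intersection, and the excess formula gives
the two terms of~\eqref{main_e}.

\subsection{Earlier Proofs}

The argument of~\cite{LZ1} is analytic and assumes a rigidity property of curves in~$Y$.
An unconditional analytic proof is given by~\cite{LZ2} together with~\cite{Z2}.
The existence of the euler class is proved by gluing in~\cite{Z1}.
The first algebraic proof of~\eqref{main_e} is due to Chang and Li~\cite{CL2};
Lee and Oh~\cite{LO} extended it to complete intersections.
These proofs replace $\ov\M_1(Y,d)$ by the space of maps with $p$-fields of~\cite{CL1},
pass to the iterated blowup of Vakil and Zinger~\cite{VZ}, decompose the intrinsic
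normal cone, and evaluate a cosection-localized class~\cite{KL} on each piece.
Coates and Manolache~\cite{CM} avoid $p$-fields by means of further blowups and
a functoriality theorem for a three-term obstruction theory.

The space~$\X$ replaces all of these steps, and to our knowledge it is new.
We use no result of the papers just listed, but several ideas below come from earlier work.
Lemma~\ref{ideal_lmm} is a version of the local equations of Hu and Li~\cite{HL1},
for which we give a short proof.
Making a direct image locally free by blowing up a determinantal ideal is
the method of~\cite{HL2}; it is carried out on the stack of pairs $(C,L)$ in~\cite{CMMP}.
The dimension count and the final integral in Subsection~\ref{bd_subs} are
of the same kind as those in~\cite{LZ1,CL2}.
The use of one multisection to compare all desingularizations is from~\cite{Z1}.

\section{Preliminaries}

\subsection{Review of Definitions and Standard Facts}\label{review_subs}

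We work over $\C$ with rational Chow groups~\cite{F,Kr} and omit pullbacks of bundles
from the notation.
We use the algebraic definition of $N_g(d)$, which agrees with the symplectic one
by~\cite{LT}.
We abbreviate $\ov\M_1(\Pf,d)$, $\ov\M_1^0(\Pf,d)$, and $\M_1^0(\Pf,d)$
as $\ov\M$, $\ov\M{}^0$, and~$\M^0$.

Two general facts about virtual classes are needed.
Let $\pi\colon\cC\to\fB$ be a family of nodal curves over a pure-dimensional
Artin stack of finite type, and let $\W\to\cC$ be a smooth quasi-projective morphism.
Let $X$ be a Deligne--Mumford open substack of finite type in the stack of sections~$x$
of~$\W$ over the fibers of~$\pi$, with projection $\mu\colon X\to\fB$.
Put $K=x^*T_{\W/\cC}$.
\begin{itemize}
\item[(V1)] The dual of $R\pi_*K$ is a perfect obstruction theory for~$\mu$, compatible
with base change in~$\fB$; see~\cite{BF,W}.
It defines a virtual pullback~$\mu^!$, and $[X]^{\vir}=\mu^![\fB]$.
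The operation~$\mu^!$ commutes with projective pushforwards and with Gysin maps of
regular embeddings~\cite[Section~4]{M}.
\item[(V2)] If $\mu$ is a local complete intersection (lci) morphism with tangent
complex~$T_\mu$, then
$$[X]^{\vir}=c_r\big(T_\mu-R\pi_*K\big)\cap[X],\qquad
r=\textnormal{rk}\big(T_\mu-R\pi_*K\big).$$
\end{itemize}
Fact (V2) is the excess formula.
Indeed, in the lci case the obstruction theory gives an exact triangle
$T_\mu\to R\pi_*K\to\textnormal{Ob}[-1]$ in which Ob is a vector bundle, and
the intrinsic normal cone is the kernel of the surjection
$h^1/h^0(R\pi_*K)\to\textnormal{Ob}$.
Our stacks~$X$ are quasi-projective over~$\ov\M$, so perfect complexes on them have
global resolutions and Chern classes.

Let $\fP$ be the stack of pairs $(C,L)$, where $C$ is a connected nodal curve of genus one,
$L$~is a line bundle of degree~$d$, and $\omega_C\otimes L^3$ is ample.
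It is smooth of dimension~$0$, and the pairs with $C$ smooth form a dense irreducible
open substack.
A point of~$\ov\M$ is a point of~$\fP$ together with a nowhere vanishing section
$x=(x_0,\ldots,x_4)$ of~$L^{\oplus5}$.

Since $Y$ is smooth, Euler's identity shows that $ds$ does not vanish on $\C^5-0$. Thus
\begin{equation}\label{smooth_e}
s\colon L^{\oplus5}-0\lra L^5
\end{equation}
is a smooth morphism of total spaces over the universal curve.
Its vertical tangent bundle along a section~$x$ is given by
\begin{equation}\label{K_e}
0\lra K\lra L^{\oplus5}\stackrel{ds_x}{\lra}L^5\lra0.
\end{equation}
The space $\ov\M_1(Y,d)$ is the stack of sections of the zero fiber of~\eqref{smooth_e}.
The class that (V1) gives it over~$\fP$ is its usual virtual class.
This standard fact follows from the Euler sequence $0\to\cO\to K\to\ev^*TY\to0$,
since $\fP$ is smooth over the stack of curves with tangent complex $R\pi_*\cO[1]$;
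see \cite[Appendix~A]{CJW} and~\cite{KKP}.

Finally, we recall the euler class of \cite[Subsection~1.2]{Z1}.
Let $\V\to\ov\M{}^0$ be the cone whose fiber at $(C,L,x)$ is $H^0(C;L^5)$.
It is locally the kernel of a map between vector bundles, and its sheaf of sections is
$\pi_*L^5=\pi_*\ev^*\fL$.
The stack $\M^0$ is smooth and irreducible of dimension~$5d$ (or empty, if $d=1$),
and $\V|_{\M^0}$ is a vector bundle of rank~$5d$.

\begin{dfn}\label{euler_dfn}
A continuous multisection of~$\V$, in the sense of~\cite{FO}, is \emph{admissible} if it
has no zeros outside of~$\M^0$ and is smooth and transverse to zero over~$\M^0$.
A \emph{desingularization} of~$\V$ is a proper birational morphism $\wh\M\to\ov\M{}^0$,
which is an isomorphism over~$\M^0$, together with a vector bundle $\wh V\to\wh\M$ of
rank~$5d$ contained in the pullback of~$\V$.
The euler class of~$\V$ is \emph{well-defined} if admissible multisections and
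desingularizations exist, and the weighted signed numbers of zeros of the former and
the numbers $\blr{e(\wh V),[\wh\M]}$ are all equal.
The class $e(\pi_*\ev^*\fL)\in H^{10d}(\ov\M{}^0;\Q)$ is then determined by taking
this value on~$[\ov\M{}^0]$.
\end{dfn}

\subsection{The Structure of the Jumping Locus}\label{ideal_subs}

Fix $a\ge1$ and a point $(C,L)$ in the image of~$\ov\M$.
The curve~$C$ consists of its \emph{core}~$C_0$, the smallest subcurve of genus one,
and of trees of rational curves attached to it.
Since $L$ has nonnegative degree on every component and $\omega_{C_0}$ is trivial,
$$H^1(C;L^a)=H^1(C_0;L^a)=H^0(C_0;L^{-a})^*.$$
This space vanishes if $\deg L|_{C_0}>0$.
Otherwise the map contracts~$C_0$, the bundle $L|_{C_0}$ is trivial, and $h^1(L^a)=1$.
Near such a point, compatibly with all base changes,
\begin{equation}\label{delta_e}
R\pi_*L^a\simeq\big[\cO^{ad+1}\stackrel{\delta_a}{\lra}\cO\big].
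\end{equation}
The entries of~$\delta_a$ generate the annihilator $\cI_a\subset\cO_{\fP}$ of $R^1\pi_*L^a$.

Suppose $L|_{C_0}$ is trivial.
Let $E\supset C_0$ be the largest connected subcurve on which $L$ has degree zero.
The connected components of $\ov{C-E}$ are the \emph{tails}; let $q_1,\ldots,q_k$ be
the nodes joining them to~$E$.
For each node~$q$, let $t_q$ be its smoothing parameter.
Let $\rho_i$ be the product of the~$t_q$ over the nodes on the path from $C_0$
to the $i$-th tail, including~$q_i$.

\begin{lmm}\label{ideal_lmm}
There is a smooth chart of $\fP$ at $(C,L)$, with a system of coordinates that includes
the~$t_q$ and one further function~$\ep$, such that
$$\cI_a=(\ep,\rho_1,\ldots,\rho_k)\qquad\hbox{for all}~a\ge1.$$
\end{lmm}

\begin{proof}
(1) Let $\cC\to B_0$ be a versal deformation of~$C$; both spaces are smooth.
Choose disjoint sections $p_1,\ldots,p_d$ through smooth points so that
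$D=\sum p_j$ has the same degree as~$L$ on every component of~$C$.
Then $L\cong\cO_C(D)$.
Let $B$ be a neighborhood of the origin in the relative Jacobian of line bundles of
multidegree zero, which is a smooth group scheme of relative dimension one over~$B_0$.
Let $\ep$ be an equation of its identity section and $\La$ a Poincar\'e bundle.
The family $L=\La(D)$ makes $B$ a smooth chart of~$\fP$.

(2) Near the origin, $R\pi_*\La^a\simeq[\cO\stackrel{g}{\to}\cO]$.
The function~$g$ vanishes on a germ of a subscheme exactly when the section~$1$ of
$\La^a|_C=\cO_C$ extends over it, that is, when $\La^a$ is trivial over it.
Multiplication by~$a$ on the Jacobian is \'etale, so $(g)=(\ep)$.
The sequence $0\to\La^a\to L^a\to L^a|_{aD}\to0$ now shows that $\ep\in\cI_a$.
It also shows that $R^1\pi_*L^a$ is the cokernel of the map
$$\pi_*\big(\cO(aD)|_{aD}\big)\lra R^1\pi_*\cO\qquad\hbox{on}\quad\{\ep=0\}=B_0.$$
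This map is Serre dual to the restriction $\pi_*\omega\to\pi_*(\omega|_{aD})$,
where $\omega$ is the relative dualizing sheaf.
Thus $\cI_a/(\ep)$ is generated by the coefficients of $\eta|_{aD}$,
where $\eta$ is a generator of the line bundle~$\pi_*\omega$.

(3) For each separating node~$q$, let $R_q\subset\cC$ be the divisor swept out over
$\{t_q=0\}$ by the genus-zero side of~$q$.
On each fiber, $\eta$ vanishes exactly on the trees attached to the core.
Hence its divisor is $\sum m_qR_q$ for some integers~$m_q$.
A general fiber of $R_q\to\{t_q=0\}$ is a~$\bP^1$ that misses the other divisors~$R_{q'}$,
and both $\omega$ and $\cO(R_q)$ have degree~$-1$ on it.
So $m_q=1$.

It follows that near~$p_j$ the form~$\eta$ is a generator of~$\omega$ times the product of
the~$t_q$ over the nodes separating $p_j$ from~$C_0$.
These $d$ monomials generate $\cI_a/(\ep)$.
Each of them is divisible by some~$\rho_i$.
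Each $\rho_i$ is one of them, because the component of the $i$-th tail
containing~$q_i$ has positive degree.
\end{proof}

\subsection{Notation: the Blowup}\label{blowup_subs}

By Lemma~\ref{ideal_lmm}, we can replace $\fP$ by an open substack of finite type that
contains the image of~$\ov\M$ and on which $h^1(L),h^1(L^5)\le1$ and $\cI_1=\cI_5$.
Denote this ideal by~$\cI$ and the substack it defines by~$Z$.
Let $\wt\fP\to\fP$ be the blowup of~$\cI$ and $\De$ its exceptional Cartier divisor.
The stack $\wt\fP$ is integral of dimension~$0$.
We do not need $\wt\fP$ to be smooth or $\De$ to be reduced; fundamental cycles are
always taken with multiplicities.

Let $a\in\{1,5\}$, and let $t$ be a local equation of~$\De$.
The entries of~$\delta_a$ generate the ideal~$(t)$ on~$\wt\fP$, so $\delta_a$ is $t$ times
a surjection.
Thus, locally on~$\wt\fP$,
\begin{equation}\label{model_e}
R\pi_*L^a\simeq\big[\cO^{ad}\oplus\cO\lra\cO\big],\qquad (v,y)\longmapsto ty;
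\end{equation}
away from~$\De$ this holds with $t=1$.
After any base change, a section of~$L^a$ is therefore a pair $(v,y)$ with $ty=0$.
We record three consequences.

First, $V_a=\pi_*L^a$ is a vector bundle of rank~$ad$ on~$\wt\fP$.
Its pullback under any base change is the sheaf of those sections of~$L^a$ for which $y=0$.

Second, $\delta_a$ vanishes on~$Z$.
The spaces $H^0(C;L^a)$ and $H^1(C;L^a)$ thus form vector bundles $H^0_a$ and~$H^1_a$
on~$Z$, of ranks $ad+1$ and~$1$.
On~$\De$ there is an exact sequence
\begin{equation}\label{partial_e}
0\lra V_a\lra H^0_a\stackrel{\partial}{\lra}H^1_a(-\De)\lra0.
\end{equation}
Here $\partial$ is the connecting homomorphism that obstructs extending a section
from $\De$ to~$2\De$; in the model~\eqref{model_e} it is the coordinate~$y$.

Third, let $\wt\M=\ov\M\times_{\fP}\wt\fP$, and write $x_i=(v_i,y_i)$.
This proper Deligne--Mumford stack has the local equations $ty_0=\ldots=ty_4=0$.
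It is the union of the closed substacks
$$\wt\M^0=\{y_0=\ldots=y_4=0\}\qquad\hbox{and}\qquad\wt\M_\De=\{t=0\},$$
and on the complement of either one it coincides with the other as a stack.
They are open in the total spaces of $V_1^{\oplus5}\to\wt\fP$ and
$(H_1^0)^{\oplus5}\to\De$, respectively.
Hence $\wt\M^0$ is reduced of dimension~$5d$ and is the closure of~$\M^0$ in~$\wt\M$, while
\begin{equation}\label{dim_e}
\dim\wt\M_\De=5d+4,\qquad\dim\big(\wt\M^0\cap\wt\M_\De\big)\le5d-1.
\end{equation}
In particular, $V_5\to\wt\M^0$ is a desingularization of~$\V$.

\subsection{Components of the Proof}

Let $Q=5H^1_1-H^1_5$, a $K$-theory class of rank~$4$ on~$Z$.
Theorem~\ref{main_thm} is the combination of the next three propositions.

\begin{prp}\label{split_prp}
For every $d\ge1$,
$$N_1(d)=\blr{e(V_5),[\wt\M^0]}+\blr{e(H^0_5)\,c_3\big(Q-\cO(\De)\big),[\wt\M_\De]}.$$
\end{prp}

\begin{prp}\label{bd_prp}
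For every $d\ge1$,
$$\blr{e(H^0_5)\,c_3\big(Q-\cO(\De)\big),[\wt\M_\De]}=\frac1{12}N_0(d).$$
\end{prp}

\begin{prp}\label{cone_prp}
For every $d\ge1$, the euler class of~$\V$ is well-defined, and
$$\blr{e(\pi_*\ev^*\fL),[\ov\M{}^0]}=\blr{e(V_5),[\wt\M^0]}.$$
\end{prp}

\noindent
The first two are proved in Section~\ref{gw_sec}, and the third in Section~\ref{cone_sec}.

\section{On the Genus-One Virtual Class}\label{gw_sec}

\subsection{Setup}

Let $\fT$ be the total space of $V_5\to\wt\fP$; it has dimension~$5d$.
On the curve over~$\fT$ there is a tautological section~$v$ of~$L^5$.
Its preimage under~\eqref{smooth_e} is smooth over this curve.
Let $\X$ be the stack of sections of this preimage:
$$\mu\colon\X=\big\{x\colon x~\hbox{is nowhere zero},~s(x)=v\big\}\lra\fT.$$
By~\eqref{model_e}, forgetting~$v$ identifies $\X$ with the closed substack of~$\wt\M$
on which the $y$-coordinate of $s(x)$ vanishes.
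In particular, $\X$ is a proper Deligne--Mumford stack.
The complex $R\pi_*K$ has rank zero by~\eqref{K_e}, so (V1) provides a class
$[\X]^{\vir}\in A_{5d}(\X)$.

The restriction of $\X$ to the zero section $0\colon\wt\fP\to\fT$ is
$\ov\M_1(Y,d)\times_{\fP}\wt\fP$, with the obstruction theory pulled back from
$\ov\M_1(Y,d)\to\fP$.
Applying (V1) to the blowup and then to the zero section, we obtain
\begin{equation}\label{lef_e}
N_1(d)=\deg\mu^![\wt\fP]=\deg\mu^!0^![\fT]=\deg0^![\X]^{\vir}
=\blr{e(V_5),[\X]^{\vir}}.
\end{equation}

Away from~$\De$, we have $\X=\wt\M$.
Thus $\X$ contains $\wt\M^0$ and is the union of $\wt\M^0$ and
$\X_\De=\X\cap\wt\M_\De$.
By~\eqref{partial_e}, $\X_\De$ is the zero locus of the section $\partial s(x)$ of
the line bundle $H^1_5(-\De)$ on~$\wt\M_\De$.

\begin{lmm}\label{div_lmm}
The substack $\X_\De$ is an effective Cartier divisor in $\wt\M_\De$.
\end{lmm}

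\begin{proof}
The morphism $\wt\M_\De\to\De$ is flat, and its fibers are open subsets of the vector spaces
$H^0(C;L)^{\oplus5}$.
It is thus enough to show that the polynomial $x\mapsto\partial s(x)$ on such a vector space
is nonzero whenever the fiber is nonempty.

Let $u$ be a local section of~$H^0_1$ on~$\De$.
Lift it to sections~$u_\alpha$ of~$L$ on an affine cover of the curve over~$2\De$.
Then $u_\alpha-u_\beta=tc_{\alpha\beta}$, where the cocycle $c_{\alpha\beta}$
represents~$\partial u$, and $u_\alpha^5-u_\beta^5=5tu^4c_{\alpha\beta}$. Hence
$$\partial(u^5)=5u^4\,\partial u.$$
At a point of~$\De$ with nonempty fiber, $L$ is globally generated.
A general $u\in H^0(C;L)$ then has finitely many zeros and satisfies $\partial u\ne0$.
The cokernel of $u^4\colon L\to L^5$ has finite support, so the induced map between the lines
$H^1(C;L)$ and $H^1(C;L^5)$ is onto, and thus is an isomorphism.
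Therefore $\partial(u^5)\ne0$.
Choose $w\in\C^5$ with $s(w)=1$ and take $x=uw$; then $\partial s(x)=\partial(u^5)\ne0$.
\end{proof}

\subsection{Proof of Proposition~\ref{split_prp}}

We claim that
\begin{equation}\label{vir_e}
[\X]^{\vir}=[\wt\M^0]+c_3\big(Q-\cO(\De)\big)\cap[\X_\De]\in A_{5d}(\X).
\end{equation}
By~\eqref{dim_e} and excision, removing $\wt\M^0\cap\wt\M_\De$ does not change $A_{5d}(\X)$.
It is thus enough to verify~\eqref{vir_e} on each of the disjoint open substacks
$$U_0=\wt\M^0-\wt\M_\De\qquad\hbox{and}\qquad U_\De=\X_\De-\wt\M^0$$
of~$\X$.
The first is smooth over~$\wt\fP$.
The second is, by Lemma~\ref{div_lmm}, a Cartier divisor in a stack that is smooth over
the Cartier divisor~$\De$.
Both are therefore lci over~$\wt\fP$.
Since $\fT\to\wt\fP$ is smooth, they are also lci over~$\fT$, and (V2) applies.

On~$U_0$, we have $T_\mu=5V_1-V_5=R\pi_*K$ in $K$-theory, so the virtual class is~$[U_0]$.
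On~$U_\De$, the sequences \eqref{partial_e} and~\eqref{K_e} give
\begin{align*}
T_\mu&=5H_1^0-\cO(\De)-H_5^1(-\De)-V_5=5H^0_1-H^0_5-\cO(\De),\\
R\pi_*K&=5(H^0_1-H^1_1)-(H^0_5-H^1_5)=5H^0_1-H^0_5-Q.
\end{align*}
The difference is $Q-\cO(\De)$, which has rank~$3$. This proves~\eqref{vir_e}.

By Lemma~\ref{div_lmm} and~\eqref{partial_e}, in the Chow group of $\wt\M_\De$ we have
$$e(V_5)\cap[\X_\De]=e(V_5)\,c_1\big(H^1_5(-\De)\big)\cap[\wt\M_\De]
=e(H^0_5)\cap[\wt\M_\De].$$
Substituting \eqref{vir_e} into~\eqref{lef_e} now gives the proposition.\qed

\subsection{Proof of Proposition~\ref{bd_prp}}\label{bd_subs}

Let $\ov\M_Z=\ov\M\times_{\fP}Z$, so that $\wt\M_\De=\ov\M_Z\times_Z\De$.
Let $\alpha\in A_{5d+1}(\ov\M_Z)$ be the pushforward of $c_3(Q-\cO(\De))\cap[\wt\M_\De]$.
We need to compute $\blr{e(H^0_5),\alpha}$.

(1) For a tuple $\bd=(d_1,\ldots,d_k)$ of positive integers with sum~$d$, let
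$$B_\bd=\ov\M_{0,1}(\Pf,d_1)\times_{\Pf}\ldots\times_{\Pf}\ov\M_{0,1}(\Pf,d_k).$$
The evaluation maps are smooth by homogeneity, so $B_\bd$ is smooth of dimension
$$(5d+2k)-4(k-1)=5d+4-2k.$$
Attaching a contracted curve of genus one defines a proper morphism
$$\iota_\bd\colon\ov\cM_{1,k}\times B_\bd\lra\ov\M_Z.$$
Every section of $L^5$ is constant on the contracted curve.
Thus $\iota_\bd^*H^0_5$ is pulled back from~$B_\bd$: its fiber consists of
the tuples of sections on the $k$ rational curves that agree at the marked points.

The maps with at least two tails form the union of the images of the $\iota_\bd$ with $k\ge2$.
A rational $(5d+1)$-cycle supported there is a sum of pushforwards of cycles on
the spaces $\ov\cM_{1,k}\times B_\bd$.
Each of these pushes forward to zero on~$B_\bd$, since $\dim B_\bd\le5d$.
By the projection formula, $e(H_5^0)$ vanishes on every such cycle.
Hence $\blr{e(H^0_5),\alpha}$ depends only on the restriction of~$\alpha$ to
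the open substack $\M_Z^1\subset\ov\M_Z$ of maps with exactly one tail.

(2) At a point of $\M_Z^1$, stability forces $E=C_0$.
By Lemma~\ref{ideal_lmm}, $Z$ is given there by $t_{q_1}=\ep=0$, and so is smooth of
codimension two in~$\fP$.
The first equation says that the node~$q_1$ persists, and the second then says that
$L|_E$ is trivial.
Thus
$$\iota_{(d)}\colon\ov\cM_{1,1}\times\ov\M_{0,1}(\Pf,d)\lra\ov\M_Z$$
is an isomorphism over~$\M_Z^1$.
Let $\E$ be the Hodge line bundle on the first factor, so that both $T_{q_1}E$ and
$H^1(E;\cO_E)$ are identified with~$\E^*$.
On the second factor, let $T$ be the tangent line at the marked point and
$\ell$ the fiber of~$L$ there.
The two equations of~$Z$ contribute $\E^*\otimes T$ and $\E^*$ to its normal bundle~$\cN$,
and $H^1_a=\E^*\otimes\ell^a$.
Therefore, over~$\M_Z^1$,
$$Q-\cN=\E^*\otimes G,\qquad\hbox{where}\quad G=5\ell-\ell^5-\cO-T.$$
The class $G$ has rank two, and $c_1(G)=c_1(T^*)=\psi$.

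Over $\M_Z^1$, the stack $\wt\M_\De$ is the bundle of lines in~$\cN$, and $\cO(\De)$ is
its tautological line bundle.
The class $c(\cO(\De))^{-1}$ pushes forward to $c(\cN)^{-1}$.
With $\lambda=c_1(\E)$, it follows that over~$\M_Z^1$ the class $\alpha$ is given by
$$c_2(Q-\cN)=c_2(\E^*\otimes G)=c_2(G)-\lambda\psi+\lambda^2.$$

(3) By (1) and (2),
$$\blr{e(H^0_5),\alpha}=\blr{e(H^0_5)\big(c_2(G)-\lambda\psi+\lambda^2\big),
[\ov\cM_{1,1}\times\ov\M_{0,1}(\Pf,d)]}.$$
Only the term linear in~$\lambda$ contributes, and $\lambda$ has degree $1/24$
on~$\ov\cM_{1,1}$.
The bundle $H_5^0$ is here the pullback of the bundle in~\eqref{g0_e}, and
$\psi$ has degree~$-2$ on the fibers of $\ov\M_{0,1}(\Pf,d)\to\ov\M_0(\Pf,d)$.
We conclude that
$$\blr{e(H^0_5),\alpha}=-\frac1{24}\cdot(-2)\cdot N_0(d)=\frac1{12}N_0(d),$$
as claimed.\qed

\section{On the Euler Class of the Cone $\V$}\label{cone_sec}

\subsection{The Structure of the Cone along the Boundary}

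For $b=(C,L,x)\in\ov\M{}^0$, let $F_b\subset H^0(C;L^5)$ be the space of values at~$b$
of local sections of the coherent sheaf $\pi_*L^5$ on~$\ov\M{}^0$.

\begin{lmm}\label{enough_lmm}
The boundary $\ov\M{}^0-\M^0$ is a finite union of smooth locally closed substacks~$S$
such that $\dim S<\dim F_b$ for all $b\in S$.
\end{lmm}

\begin{proof}
Away from~$Z$, we have $\dim F_b=5d$ and the claim is clear.
Suppose $b$ lies over $z\in Z$.
We write $\cI|_z$ for the fiber of the coherent sheaf~$\cI$ at~$z$, and similarly for
other sheaves.

(1) Every nonzero functional $\xi$ on $\cI|_z$ defines a point of~$\De$ over~$z$.
To see this, note that the generators in Lemma~\ref{ideal_lmm} give closed embeddings
$\De|_z\subset\bP\big((\cI|_z)^*\big)\subset\bP^k$.
The coordinate $t_{q_i}$ occurs in~$\rho_i$ and in no other generator.
Given $(c_0,\ldots,c_k)\in(\C^*)^{k+1}$ and a large integer~$n$, take the arc
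$$\ep=c_0\tau^n,\qquad t_{q_i}=c_i\tau^{n+1-\deg\rho_i},$$
with all other coordinates equal to~$\tau$.
Along it $\rho_i=c_i\tau^n$, so its lift to the blowup tends to $[c_0,\ldots,c_k]$.
Thus $\De|_z=\bP^k$.

(2) Let $\cJ=\cI\cdot\cO_{\ov\M{}^0}$ and $m=\dim\cJ|_b\ge1$.
Pulling \eqref{delta_e} back to~$\ov\M{}^0$, we obtain exact sequences
$0\to\pi_*L^a\to\cO^{ad+1}\to\cJ\to0$ near~$b$, and so exact sequences
$$(\pi_*L^a)|_b\lra H^0(C;L^a)\stackrel{\delta_a}{\lra}\cJ|_b\lra0.$$
For $a=5$, this gives $\dim F_b=5d+1-m$.
For $a=1$, it shows that each $\delta_1x_i$ vanishes in~$\cJ|_b$, because $x_i$ is
the value at~$b$ of a tautological section of~$\pi_*L$.

At the point $[\xi]\in\De|_z$, the map $\partial$ on $H^0(C;L)$ is
$\xi\circ\delta_1$ up to scale.
If $\xi$ factors through the quotient $\cJ|_b$ of~$\cI|_z$, then $\partial x_i=0$
for all~$i$, which means that $(b,[\xi])\in\wt\M^0$.
Thus the fiber of $\wt\M^0\cap\wt\M_\De$ over~$b$ contains a copy of~$\bP^{m-1}$.
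By~\eqref{dim_e}, the locally closed locus of points~$b$ over~$Z$ with a given value of~$m$
has dimension at most $5d-m<\dim F_b$.
It remains to stratify these loci by smooth substacks.
\end{proof}

\subsection{Proof of Proposition~\ref{cone_prp}}

(1) We first construct an admissible multisection.
Cover $\ov\M{}^0$ by finitely many analytic orbifold charts $[U_j/\Gamma_j]$ such that
$\pi_*L^5$ is generated over~$U_j$ by a finite-dimensional space~$P_j$ of sections.
Choose smooth $\Gamma_j$-invariant functions~$\chi_j$, compactly supported in~$U_j$,
so that the sets $\{\chi_j\ne0\}$ still cover~$\ov\M{}^0$.
Each $\sigma=(\sigma_j)$ in $P=\bigoplus P_j$ defines a continuous multisection~$\vph_\sigma$
of~$\V$, with local branches
$$\sum_j\chi_j\cdot\gamma_j\sigma_j,\qquad(\gamma_j)\in\prod_j\Gamma_j.$$
The value of each branch at a point~$b$ is linear in~$\sigma$ and ranges over all of~$F_b$.

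Let $S$ be as in Lemma~\ref{enough_lmm} and $b\in S$.
Near~$b$, embed $\V$ in a trivial bundle and compose a branch with a linear projection
onto~$F_b$.
After shrinking $S$ around~$b$, the resulting map $S\times P\to F_b$ is a submersion.
Its zero set has dimension less than $\dim P$, and so has image of measure zero in~$P$.
Countably many such neighborhoods cover the boundary.
Thus, for almost every~$\sigma$, the multisection $\vph_\sigma$ has no zeros outside of~$\M^0$.
Over~$\M^0$, the space $F_b$ is the entire fiber of~$\V$, so almost every $\vph_\sigma$ is
transverse to zero there by Sard's theorem.

(2) Let $\vph$ be any admissible multisection and $\wh V\to\wh\M$ any desingularization.
The pullback of~$\vph$ to~$\wh\M$ takes values in~$\wh V$ over the dense subset~$\M^0$.
Since $\wh V$ is closed in the pullback of~$\V$, it does so everywhere.
We obtain a continuous multisection of a vector bundle on a compact space.
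Its zeros are those of~$\vph$; they are transverse and lie in the smooth locus.
Their weighted signed number is therefore $\blr{e(\wh V),[\wh\M]}$.
As $\vph$ and $\wh V$ were chosen independently, this number depends on neither.
Taking $\wh V$ to be $V_5\to\wt\M^0$ completes the proof of Proposition~\ref{cone_prp},
and with it the proof of Theorem~\ref{main_thm}.\qed

\end{document}
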